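# The Jones representation and the hyperelliptic Torelli group: all graded quotients, and the Casson invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasahara expanded the genus 2 Jones representation at $q=-1$ and obtained a filtration of the Torelli group. He computed its first graded quotient and gave lower bounds for the others. We determine all the rational graded quotients, for the hyperelliptic Torelli group of every genus $g\ge2$. We also show that the Casson invariant takes every integer value on every term of the filtration, so that no truncation of the expansion determines it. In genus 3 the full Jones representation nevertheless does determine it.

## 1. Introduction

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$. Put $H=H_1(\Sigma_g;\mathbb Q)$ and $\mathrm{Sp}=\mathrm{Sp}(H)$. Let $\mathcal H_g$ be the hyperelliptic mapping class group and $\mathcal T_g=\ker(\mathcal H_g\to \mathrm{Sp})$ its Torelli group. For $g=2$ these are the full mapping class group and the full Torelli group.

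Jones [J] constructed a representation of $\mathcal H_g$ from the rectangular Young diagram with sides $2$ and $g+1$. Let $\varphi$ be its expansion in a parameter $h$ around $q=-1$ (see §2), and put
$$\mathcal F_k=\{\psi\in\mathcal T_g:\ \varphi(\psi)\equiv1 \bmod h^k\},\qquad \mathfrak g_k=(\mathcal F_k/\mathcal F_{k+1})\otimes\mathbb Q .$$
Write $[2^j]$ for the irreducible $\mathrm{Sp}$-module of highest weight $2(L_1+\dots+L_j)$. In Kasahara's genus 2 notation, $[2]=\Gamma_{2,0}$ and $[2^2]=\Gamma_{0,2}$.

### Previous results

For $g=2$, Kasahara [K1] proved that $\mathfrak g_1=[2^2]$, that $\mathfrak g_k\supset[2^2]$ for odd $k$, and that $\mathfrak g_k\supset[2]$ for even $k$. He deduced that $\mathcal F_2$ is the kernel of the second Johnson homomorphism $\tau_2$. In [K2] he studied the expansion at $q=1$. In [K3] he excluded trivial summands for both expansions, and recorded that the graded quotients were unknown beyond the subalgebra generated in degree one.

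Egsgaard and Jørgensen [EJ] identified the constant term of $\varphi$ in every genus. I know of no earlier computation of the graded quotients for $g\ge3$.

Kasahara also asked whether the Jones representation determines the Casson invariant [K1, §6]. He measured the information in $\varphi \bmod h^{k+1}$ by a cyclic group $\mathcal Z_{\varphi^{(k)}}$, and found by computer that it is $\mathbb Z/10$ for $k=1,2$.

### New results

**Theorem A.** For all $g\ge2$ and $k\ge1$, the group $\mathcal F_k/\mathcal F_{k+1}$ is free abelian of finite rank, and
$$\mathfrak g_k\ \cong\bigoplus_{\substack{1\le j\le\min(g,\,k+1)\\ j\equiv k+1\ (\mathrm{mod}\ 2)}}[2^j].$$
The graded Lie algebra $\bigoplus_k\mathfrak g_k$ is generated by $\mathfrak g_1$.

In particular, all of Kasahara's inclusions are equalities.

**Theorem B.** For every $g\ge2$, the group $\mathcal F_2$ is the kernel on $\mathcal T_g$ of the rational second Johnson homomorphism.

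Let $f$ be an embedding of $\Sigma_g$ in a homology sphere $M$. For $\psi\in\mathcal T_g$, let $\lambda_f(\psi)$ be the change in the Casson invariant when $M$ is cut along the surface and reglued by $\psi$. Let $\mu:\mathcal H_g\to\mathbb Q$ be Meyer's function (see §6).

**Theorem C.** For all $g\ge2$, $k\ge2$ and $f$, we have $\mu(\mathcal F_k)=8\mathbb Z$ and $\lambda_f(\mathcal F_k)=\mathbb Z$. In genus 2, $\mathcal Z_{\varphi^{(k)}}\cong\mathbb Z/10$ for every $k\ge1$.

**Theorem D.** In genus 3, Meyer's function and every $\lambda_f:\mathcal T_3\to\mathbb Z$ factor through the Jones representation.

So in genus 3 the Casson invariant is surjective on every $\mathcal F_k$, yet vanishes on $\bigcap_k\mathcal F_k$. Theorem E in §8 settles the other case left open in [K3], the genus 2 expansion at $q=1$.

Theorem D answers the genus 3 analogue of Kasahara's question. I do not settle the question in genus 2. The end of §7 explains why the method does not apply there.

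## 2. The representation

Let $p:B_{2g+2}\to\mathcal H_g$ send the generators $\sigma_j$ to the twists about the standard chain of curves. Put $n=2g+1$, and let $\Gamma$ be the image of $\mathcal H_g$ in $\mathrm{Sp}_{2g}(\mathbb Z)$. We use three standard facts.

* The group $p(B_n)$ is the stabilizer of a Weierstrass point, and it contains $\mathcal T_g$.
* The image of $B_n$ in $\mathrm{Sp}_{2g}(\mathbb Z)$ has finite index [A]. It is therefore Zariski dense in $\mathrm{Sp}$.
* The group $\mathcal T_g$ is generated by the $\mathcal H_g$-conjugates of the separating twists $\psi_a=p(\sigma_1\cdots\sigma_{2a})^{4a+2}$, for $1\le a\le g-1$ [BMP].

Put $s=e^h$ and $\delta=-i(s-s^{-1})$. Let $W$ be the complex vector space on the noncrossing perfect matchings of $2g+2$ points. Its dimension is the Catalan number $N=\mathrm{Cat}_{g+1}$. The Temperley–Lieb generators $e_j$ act on $W$ with loop value $\delta$, and have rank $r=\mathrm{Cat}_g$. Set
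$$\pi(\sigma_j)=1+is\,e_j,\qquad \varphi(\sigma_j)=e^{-2rh/N}\pi(\sigma_j).$$
The eigenvalues of $\pi(\sigma_j)$ are $1$ and $s^2$, the latter with multiplicity $r$. Hence $\det\varphi=1$. The operators $-\pi(\sigma_j)$ give the rectangular Hecke algebra representation with $q=-s^2$.

The entries of $\varphi$ are entire functions of $h$. We identify them with their Taylor series, and write $\varphi_h$ for the specialization at $h$.

By [EJ, Theorem 1.1], $\varphi_0$ is the homological action on $V_{\mathbb C}$, where
$$V=\ker(\Lambda^gH\to\Lambda^{g-2}H)=[1^g].$$
By [J], elements of $\ker p$ act under $\varphi$ by scalars. These scalars are $N$th roots of unity and equal $1$ at $h=0$. So $\varphi$ is a representation of $\mathcal H_g$, and $\mathcal F_1=\mathcal T_g$.

**Lemma 2.1.** Every $B_n$-invariant $\mathbb C[[h]]$-lattice in $W((h))$ has the form $h^mW[[h]]$.

*Proof.* Scale the lattice so that it lies in $W[[h]]$ but not in $hW[[h]]$. It then maps onto the irreducible module $V_{\mathbb C}$. Apply Nakayama's lemma. ∎

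For $g=2$, the representation $\varphi$ is equivalent to Kasahara's $\rho\otimes\mathrm{sgn}$ at $t=-e^{2h/5}$. The sign character is trivial on $\mathcal T_2$, so by Lemma 2.1 our filtration is his.

For $\psi\in\mathcal F_k$ write
$$\varphi(\psi)=1+h^k\Delta_k(\psi)+O(h^{k+1}).$$
Multiplying series shows, as in [K1, §3], that $\Delta_k:\mathcal F_k\to\operatorname{End}V_{\mathbb C}$ is an $\mathcal H_g$-equivariant homomorphism with kernel $\mathcal F_{k+1}$. It also gives
$$\Delta_{k+l}([\psi,\psi'])=[\Delta_k\psi,\Delta_l\psi']\qquad(\psi\in\mathcal F_k,\ \psi'\in\mathcal F_l).\tag{1}$$
In the matching basis, the entries of $\Delta_k\psi$ lie in $(k!N^k)^{-1}\mathbb Z[i]$. Hence $\mathcal F_k/\mathcal F_{k+1}$ is free abelian of finite rank.

We also need the following standard facts [J, RS]. Over $\mathbb C((h))$, the Temperley–Lieb algebra on $2a+1$ strands is semisimple. Its simple modules are the link modules $W_{a,m}$ with $m$ arcs, for $0\le m\le a$. They have these properties.

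* The product $e_1e_3\cdots e_{2a-1}$ has rank one on $W_{a,a}$ and vanishes on the others.
* In the normalization $\pi$, the full twist acts on $W_{a,m}$ by $(-s^2)^{m(2a+2-m)}$.
* The restriction of $W((h))$ to $B_n$ is $W_{g,g}$.

Finally, $W_{a,m}$ specializes at $h=0$ to the module $[1^m]$ of $\mathrm{Sp}_{2a}$ [EJ, Theorem 1.2].

## 3. The Lie algebra $\operatorname{End}V$

Let $x_1,y_1,\dots,x_g,y_g$ be a symplectic basis of $H$. For $v\in H$, let $X_v$ be the action on $V$ of the element $w\mapsto\langle v,w\rangle v$ of $\mathfrak{sp}(H)$. Let $\dagger$ denote the adjoint for the nondegenerate invariant bilinear form on $V$.

**Lemma 3.1.** We have $\operatorname{End}V=E_0\oplus\dots\oplus E_g$, where $E_j\cong[2^j]$ has highest weight vector $Z_j=X_{x_1}\cdots X_{x_j}$. The involution $\dagger$ acts on $E_j$ by $(-1)^j$.

*Proof.* On $\Lambda H$ we have $X_v=\xi_v\eta_v$, where $\xi_v$ is exterior multiplication by $v$ and $\eta_v$ is contraction with $\langle v,\cdot\rangle$. For vectors in an isotropic subspace, all these operators anticommute. Thus
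$$Z_j=\pm\,\xi_{x_1}\cdots\xi_{x_j}\,\eta_{x_1}\cdots\eta_{x_j}.$$
So the stabilizer of $\operatorname{span}(x_1,\dots,x_j)$ multiplies $Z_j$ by the square of the determinant on that span. Also $Z_j(y_1\wedge\dots\wedge y_g)\ne0$. Therefore $Z_j$ is a highest weight vector generating a copy $E_j$ of $[2^j]$. The $X_{x_a}$ commute and are skew-adjoint, so $Z_j^\dagger=(-1)^jZ_j$.

It remains to exclude further summands of $\operatorname{End}V\cong V\otimes V$. By [PRV], the multiplicity of the highest weight $(1^g)+\nu$ equals the dimension of the space of vectors of weight $\nu$ in $V$ that are killed by the $g-1$ short simple root vectors and by the square of the long one. Such vectors are highest weight vectors for $\mathfrak{gl}_g$.

Let $F=\operatorname{span}(x_1,\dots,x_g)$. By Pieri's rule, $\Lambda^jF\otimes\Lambda^{g-j}F^*$ is the sum of $\Lambda^{j-1}F\otimes\Lambda^{g-j-1}F^*$ and the irreducible module of highest weight $(1^j,(-1)^{g-j})$. So the $\mathfrak{gl}_g$-highest weights of $V$ are the weights $(1^j,(-1)^{g-j})$, each occurring once. Hence only the $[2^j]$ occur in $V\otimes V$, each at most once. ∎

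**Lemma 3.2.** For $1\le j\le g-1$ we have $E_{j+1}\subset[E_2,E_j]$ and $E_j\subset[E_2,E_{j+1}]$.

*Proof.* The operator $A=X_{y_1}X_{x_{j+1}}$ is $\mathrm{Sp}$-conjugate to $Z_2$, so it lies in $E_2$. We have
$$[Z_j,A]=[X_{x_1},X_{y_1}]\,X_{x_2}\cdots X_{x_{j+1}} .$$
Applying $\operatorname{ad}X_{x_1}$ gives $\pm2Z_{j+1}$. Since $[E_2,E_j]$ is a submodule, it contains $E_{j+1}$.

The $E_j$ are self-dual and pairwise nonisomorphic. They are therefore mutually orthogonal and nondegenerate for the trace form. By the first inclusion, $\operatorname{tr}([A,B]C)\neq0$ for some $A\in E_2$, $B\in E_j$ and $C\in E_{j+1}$. Then $\operatorname{tr}([A,C]B)\ne0$. The submodule $[E_2,E_{j+1}]$ is a sum of some of the $E_l$, so it contains $E_j$. ∎

## 4. The upper bound

### A fermionic model

We use the spin chain representation of the Temperley–Lieb algebra (see [PS]), written on an exterior algebra in the manner of Jordan and Wigner.

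Let $U=\mathbb Q^n$, with basis $\varepsilon_1,\dots,\varepsilon_n$. Identify $\Lambda U$ with $(\mathbb Q^2)^{\otimes n}$ by sending an increasing monomial to its sequence of occupation numbers. Let $u_j$ act on the factors $j$ and $j+1$ by
$$|00\rangle\mapsto0,\quad |11\rangle\mapsto0,\quad |10\rangle\mapsto s|10\rangle+|01\rangle,\quad |01\rangle\mapsto-|10\rangle-s^{-1}|01\rangle .$$
Distant $u_j$ commute, and a direct check gives
$$u_j^2=(s-s^{-1})u_j,\qquad u_ju_{j\pm1}u_j=-u_j .$$
So the operators $e_j=-iu_j$ satisfy the Temperley–Lieb relations with loop value $\delta$. Hence $\Pi(\sigma_j)=1+su_j$ defines a representation of $B_n$ on $(\Lambda^gU)[[h]]$, over $\mathbb Q[[h]]$.

On $\Lambda^gU$ the product $u_1u_3\cdots u_{2g-1}$ has rank one. By the facts in §2, its image generates a $\mathbb Q((h))$-submodule which becomes $W_{g,g}$ over $\mathbb C((h))$. Let $L$ be the intersection of this submodule with $(\Lambda^gU)[[h]]$. By Lemma 2.1,
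$$(L,\Pi)\otimes_{\mathbb Q[[h]]}\mathbb C[[h]]\ \cong\ (W[[h]],\pi|_{B_n}).\tag{2}$$

In particular $L/hL\cong V$. Since $\mathcal T_g\subset p(B_n)$, the map $\Delta_k$ takes values in the rational space $\operatorname{End}V$. We identify $\mathfrak g_k$ with the $\mathbb Q$-span of $\Delta_k(\mathcal F_k)$. By Zariski density it is an $\mathrm{Sp}$-submodule, hence a sum of some of the $E_j$.

### Parity

Let $J_\delta$ be the Gram matrix on $W$ with entries $\delta^{\ell(D,D')-1}$. Here $\ell(D,D')$ is the number of loops formed by the matchings $D$ and $D'$. Each $e_j$ is self-adjoint for $J_\delta$. Also $\delta^{-g}J_\delta\to1$ as $\delta\to\infty$, so $J_\delta$ is generically nondegenerate.

For $h=i\theta$ with $\theta$ real, the loop value $\delta=2\sin\theta$ is real. Regard $J_\delta$ as a Hermitian form. The adjoint of $1+ise_j$ is $1-is^{-1}e_j$, which is its inverse. Thus
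$$\varphi_{i\theta}\ \text{ preserves the Hermitian form }\ J_{2\sin\theta}.\tag{3}$$

The next lemma uses unitarity much as Salter [S] does for the Burau representation. The exclusion of $E_0$ is the observation of [K3].

**Lemma 4.1.** If $E_j\subset\mathfrak g_k$, then $j\ge1$ and $j\equiv k+1 \pmod 2$.

*Proof.* Since $\det\varphi=1$, every element of $\mathfrak g_k$ has trace zero. This excludes $E_0$.

Let $\gamma\in p(B_n)$. By (3), $\operatorname{tr}\varphi_{i\theta}(\gamma^{-1})=\overline{\operatorname{tr}\varphi_{i\theta}(\gamma)}$ for generic real $\theta$. By (2), the series $\operatorname{tr}\varphi(\gamma)$ has rational coefficients. Therefore
$$\operatorname{tr}\varphi_h(\gamma^{-1})=\operatorname{tr}\varphi_{-h}(\gamma).\tag{4}$$

Now let $\psi\in\mathcal F_k$, and put $Y=\Delta_k\psi$ and $\gamma_0=\varphi_0(\gamma)$. Subtract (4) for $\gamma$ from (4) for $\psi\gamma$, and compare the coefficients of $h^k$:
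$$-\operatorname{tr}(\gamma_0^{-1}Y)=(-1)^k\operatorname{tr}(Y\gamma_0).$$
Since $\gamma_0^{-1}=\gamma_0^\dagger$, the left side equals $-\operatorname{tr}(Y^\dagger\gamma_0)$. The $\gamma_0$ span $\operatorname{End}V$ by Burnside's theorem. Hence $Y^\dagger=(-1)^{k+1}Y$, and Lemma 3.1 applies. ∎

### Degree

**Lemma 4.2.** If $E_j\subset\mathfrak g_k$, then $j\le k+1$.

*Proof.* **Step 1: factoring the generators.** Define $b_l(h)\in \mathrm{GL}(U[[h]])$ by
$$\varepsilon_l\mapsto(1+s^2)\varepsilon_l+s\varepsilon_{l+1},\qquad \varepsilon_{l+1}\mapsto-s\varepsilon_l,$$
with the other basis vectors fixed. The operators $\Lambda^g b_l(h)$ and $\Pi(\sigma_l)$ agree except on monomials containing $\varepsilon_l\wedge\varepsilon_{l+1}$. On those they act by $s^2$ and $1$ respectively. If $\nu_l$ is the $l$th occupation number operator, this says
$$\Pi(\sigma_l)=\Lambda^g b_l(h)\cdot\exp(-2h\,\nu_l\nu_{l+1}).\tag{5}$$

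Put $v_l=\varepsilon_l+\varepsilon_{l+1}$. The map $b_l(0)$ sends $v_{l\mp1}$ to $v_{l\mp1}\pm v_l$. It fixes the other $v_m$, and it fixes $\sum_m\varepsilon_m$. These are the formulas for a chain of Dehn twists. Since $n$ is odd, $\sum_m\varepsilon_m$ is not in the span of the $v_m$. So at $h=0$ we have $U\cong H\oplus\mathbb Q$ as $B_n$-modules.

**Step 2: a Lie algebra containing the logarithms.** Let $\mathfrak{gl}(U)$ act on $\Lambda^gU$ by derivations. Let $C_m\subset\operatorname{End}\Lambda^gU$ be the span of the products of at most $m$ such operators. Then $[C_a,C_b]\subset C_{a+b-1}$. Therefore
$$\mathfrak L=\prod_{m\ge1}h^mC_{m+1}$$
is a Lie algebra. By the Baker–Campbell–Hausdorff formula, $\exp\mathfrak L$ is a group. It is normalized by $\mathrm{GL}(U)$.

We have $\log\big(b_l(0)^{-1}b_l(h)\big)\in h\,\mathfrak{gl}(U)[[h]]$ and $\nu_l\nu_{l+1}\in C_2$. So (5) gives $\Pi(\sigma_l)\in\Lambda^gb_l(0)\cdot\exp\mathfrak L$. It follows that $\Pi(\beta)\in\exp\mathfrak L$ for every $\beta$ in $\mathcal B=\ker(B_n\to\mathrm{Sp})$.

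Let $\mathcal B_m=\{\beta\in\mathcal B:\Pi(\beta)\equiv1\bmod h^m\}$. Taking the coefficient of $h^m$ gives a $B_n$-equivariant embedding
$$\mathcal B_m/\mathcal B_{m+1}\hookrightarrow C_{m+1}.\tag{6}$$

**Step 3: comparing the filtrations.** Put $\mathcal P=B_n\cap p^{-1}(\mathcal F_k)$. Let $\mathfrak a_m$ be the span of $\Delta_k\big(p(\mathcal P\cap\mathcal B_m)\big)$. Then $\mathfrak a_1=\mathfrak g_k$.

We claim that $\mathfrak a_{k+1}=0$. Let $\beta\in\mathcal B_{k+1}$ have exponent sum $w$. Since $L$ is saturated, $\Pi(\beta)|_L\equiv1\bmod h^{k+1}$. The determinant of $\Pi(\beta)|_L$ is $e^{2rwh}$ and $k\ge1$, so $w=0$. Hence $\varphi(\beta)=\pi(\beta)\equiv 1\bmod h^{k+1}$, which proves the claim.

For $1\le m\le k$, the module $\mathfrak a_m/\mathfrak a_{m+1}$ is a quotient of
$$\big((\mathcal P\cap\mathcal B_m)/(\mathcal P\cap\mathcal B_{m+1}) \big)\otimes\mathbb Q .$$
By (6), this embeds in $C_{m+1}\subset C_{k+1}$. Thus every irreducible constituent of $\mathfrak g_k$ occurs in $C_{k+1}$.

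The module $C_{k+1}$ is a quotient of $\bigoplus_{a\le k+1}(U\otimes U^*)^{\otimes a}$. So each of its $\mathrm{Sp}$-weights $\sum_l m_lL_l$ satisfies $\sum_l|m_l|\le2k+2$. For the highest weight of $E_j$ this sum is $2j$. ∎

## 5. Proofs of Theorems A and B

For a symplectic subspace $H'\subset H$, let $\Omega(H')\in\operatorname{End}V$ be the Casimir operator of $\mathfrak{sp}(H')$ for the form $\frac12\operatorname{tr}_H(AB)$. If $\dim H'=2a$, it acts on an $\mathrm{Sp}(H')$-submodule of type $[1^m]$ by
$$\sum_{l=1}^m\big(1+2(a-l+1)\big)=m(2a+2-m).$$

**Lemma 5.1.** Let $\psi$ be conjugate to $\psi_a$ in $\mathcal H_g$, and let $H'$ be the homology of the genus $a$ side of its curve. Then $\Delta_1\psi$ is the traceless part of $4\Omega(H')$.

*Proof.* By equivariance we may take $\psi=\psi_a$. This is the image of the square of the full twist of $B_{2a+1}$.

Intersect $W[[h]]$ with the $W_{a,m}$-isotypic component of $W((h))$. The result is a saturated sublattice. Its reduction modulo $h$ is a subspace of $V_{\mathbb C}$ all of whose composition factors are $[1^m]$, because composition factors of a reduction do not depend on the lattice. Counting dimensions, these reductions are exactly the isotypic components of $V_{\mathbb C}$ under $\mathrm{Sp}(H')$.

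Under $\pi$, the square of the full twist acts on the $m$th sublattice by $e^{4m(2a+2-m)h}$. It therefore equals $1+4h\,\Omega(H')+O(h^2)$. Normalizing the determinant to $1$ removes the trace. ∎

### Proof of Theorem A

Let $S_k$ be the set of indices $j$ in the statement. Lemmas 4.1 and 4.2 give $\mathfrak g_k\subset\bigoplus_{j\in S_k}E_j$. Note that $S_1=\{2\}$.

Take $H'=\operatorname{span}(x_1,y_1)$. Then $\Omega(H')$ has eigenvalue $3$ on $x_1\wedge\dots\wedge x_g$. It has eigenvalue $0$ on $(x_1\wedge y_1-x_2\wedge y_2)\wedge x_3\wedge\dots\wedge x_g$. Both vectors lie in $V$, so $\Omega(H')$ is not scalar. By Lemma 5.1, $\mathfrak g_1\ne0$, and hence $\mathfrak g_1=E_2$.

Suppose that $\mathfrak g_k=\bigoplus_{j\in S_k}E_j$, and let $j\in S_{k+1}$. If $j\ge2$, then $j-1\in S_k$. If $j=1$, then $2\in S_k$. In both cases Lemma 3.2 and (1) give
$$E_j\subset[\mathfrak g_1,\mathfrak g_k]\subset\mathfrak g_{k+1}.$$
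Together with the upper bound, this proves the formula in degree $k+1$. It also shows that $\mathfrak g_{k+1}=[\mathfrak g_1,\mathfrak g_k]$. ∎

### Proof of Theorem B

For a separating twist $\psi$, let $H'$ be the homology of one side, and let $\omega'\in\Lambda^2H'$ be its symplectic bivector. We use two results of Morita [M1, M3].

* On a closed surface, the rational image of $\tau_2$ on the group generated by separating twists is $[2^2]$.
* There is an equivariant linear map $\Psi:\Lambda^2H\otimes\Lambda^2H\to[2^2]$ such that $\tau_2(\psi)=\Psi(\omega'\otimes\omega')$ for every separating twist.

Identify $\mathfrak{sp}(H)$ with $S^2H$, and write $X_{uv}$ for the action of $uv\in S^2H$ on $V$. The trace form on $S^2H'$ is a constant multiple of the form induced by $\langle\,,\rangle$. The constant does not depend on $H'$ or on its dimension. So if $\omega'=\sum\omega^{ab}w_a\otimes w_b$ in a basis $(w_a)$ of $H'$, then
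$$\Omega(H')=\kappa\sum\omega^{ab}\omega^{cd}X_{w_aw_c}X_{w_bw_d}$$
with a universal constant $\kappa$.

By Lemma 5.1 and the equality $\mathfrak g_1=E_2$, there is therefore an equivariant linear map $\Phi:\Lambda^2H\otimes\Lambda^2H\to E_2$ with $\Delta_1\psi=\Phi(\omega'\otimes\omega')$ for all conjugates $\psi$ of all the $\psi_a$.

The weight $2L_1+2L_2$ has multiplicity one in $\Lambda^2H\otimes\Lambda^2H$, so $[2^2]$ occurs there only once. Both $\Phi$ and $\Psi$ are nonzero. Hence $\Psi=\iota\circ\Phi$ for an isomorphism $\iota$. Thus $\tau_2=\iota\circ\Delta_1$ on a generating set of $\mathcal T_g$, and so on all of $\mathcal T_g$. ∎

## 6. Proof of Theorem C

Let $c_1\in H^2(\mathrm{Sp}_{2g}(\mathbb Z);\mathbb Z)$ be the class of the central extension $\widetilde{\mathrm{Sp}}_{2g}(\mathbb Z)$ induced by the universal cover of $\mathrm{Sp}_{2g}(\mathbb R)$. We use the following results.

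**(a)** (Meyer, Endo, Morifuji; see [Mf, §2].) Meyer's integral signature cocycle $\operatorname{sig}$ represents $\pm4c_1$. There is a unique function $\mu:\mathcal H_g\to\mathbb Q$ with
$$\mu(\gamma)+\mu(\gamma')-\mu(\gamma\gamma')=\operatorname{sig}(\gamma,\gamma').$$
The right side vanishes if either argument lies in $\mathcal T_g$. The function $\mu$ is a class function, and $\mu(\psi_a)=-4a(g-a)/(2g+1)$.

**(b)** (Morita [M1, M2]; see [K1, §6].) The map $\lambda_f$ is a homomorphism, and $\lambda_f=\pm d/24+q_f$. Here $d$ is the core of the Casson invariant, and $q_f$ is a $\mathbb Q$-valued homomorphism that factors through $\tau_2$. On $\mathcal T_g$ we have $d=\pm3\mu$ [Mf, Theorem 5.1]. The signs depend only on conventions.

**(c)** (Deligne [D].) For $g\ge2$, every finite-index subgroup of $\widetilde{\mathrm{Sp}}_{2g}(\mathbb Z)$ contains the subgroup $2\mathbb Z$ of the central $\mathbb Z$.

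**(d)** ([BMS, §16]; [Ma, Chapter IX].) If $g\ge2$ and $\Gamma'\subset\mathrm{Sp}_{2g}(\mathbb Z)$ has finite index, then $H^1(\Gamma';E)=0$ for every finite-dimensional algebraic representation $E$.

By (b) and Theorem B,
$$\lambda_f=\pm\mu/8\quad\text{on }\mathcal F_2.\tag{7}$$

**Lemma 6.1.** Let $\Gamma'$ be a finitely generated group acting on a free abelian group $A$ of finite rank. A class in $H^2(\Gamma';A)$ that vanishes in $H^2(\Gamma';A\otimes\mathbb Q)$ vanishes on a finite-index subgroup.

*Proof.* The class is the Bockstein of a 1-cocycle with values in $(A\otimes\mathbb Q)/A$. By finite generation, the cocycle takes values in a finite submodule $\frac1mA/A$. Its zero set is then a subgroup of finite index. ∎

**Lemma 6.2.** For every $k$, the map $\mathcal H_g/\mathcal F_k\to\Gamma$ has a homomorphic section over a finite-index subgroup of $\Gamma$.

*Proof.* For $k=1$ the map is an isomorphism. Suppose that $\alpha:\Gamma'\to\mathcal H_g/\mathcal F_k$ is a section over a finite-index subgroup. The obstruction to lifting $\alpha$ to $\mathcal H_g/\mathcal F_{k+1}$ is a class $o\in H^2(\Gamma';\mathcal F_k/\mathcal F_{k+1})$. Its image in $H^2(\Gamma';\operatorname{End}V_{\mathbb C})$ is the obstruction to lifting
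$$\varphi\circ\alpha:\Gamma'\to \mathrm{GL}_N(\mathbb C[h]/h^k)$$
to $\mathrm{GL}_N(\mathbb C[h]/h^{k+1})$.

By (d), $H^1(\Gamma';\operatorname{End}V_{\mathbb C})=0$. So we can conjugate away the nonconstant terms of $\varphi\circ\alpha$ one order at a time. Thus $\varphi\circ\alpha$ is conjugate to a constant representation, and it lifts.

As a $\mathbb Q\Gamma'$-module, $\mathfrak g_k$ is a direct summand of $\operatorname{End}V_{\mathbb C}$. Hence $o$ vanishes in $H^2(\Gamma';\mathfrak g_k)$. Lemma 6.1 completes the induction. ∎

*Proof of Theorem C.* The Casson invariant is an integer, so (7) shows that $\mu(\mathcal F_k)$ is a subgroup of $8\mathbb Z$. Suppose it is a proper subgroup. Then $\mu(\mathcal F_k)\subset4m\mathbb Z$ for some $m\ge3$.

Take a section $\alpha$ over $\Gamma'$ as in Lemma 6.2. For each $A\in\Gamma'$, choose a representative $\tilde A\in\mathcal H_g$ of $\alpha(A)$. The elements $\tilde A\tilde B$ and $\widetilde{AB}$ differ by an element of $\mathcal F_k$. Therefore
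$$\operatorname{sig}(A,B)=\mu(\tilde A)+\mu(\tilde B)-\mu(\widetilde{AB})+4m\,w(A,B)$$
for an integer-valued function $w$. The equation shows that $w$ is a cocycle, and that $c_1=\pm m[w]$ in $H^2(\Gamma';\mathbb Q)$. By Lemma 6.1, after shrinking $\Gamma'$ this equality holds integrally.

So $c_1$ vanishes modulo $m$ on $\Gamma'$. Hence the reduction $\mathbb Z\to\mathbb Z/m$ extends to a homomorphism on the preimage of $\Gamma'$ in $\widetilde{\mathrm{Sp}}_{2g}(\mathbb Z)$. Its kernel has finite index and does not contain $2$. This contradicts (c).

Thus $\mu(\mathcal F_k)=8\mathbb Z$, and (7) gives $\lambda_f(\mathcal F_k)=\mathbb Z$.

In genus 2, Kasahara's group $\mathcal Z_{\varphi^{(k)}}$ is by definition $\mathcal T_2/(\mathcal F_{k+1}\cdot\ker d)$. It is therefore isomorphic to
$$\mu(\mathcal T_2)/\mu(\mathcal F_{k+1})=\tfrac45\mathbb Z/8\mathbb Z\cong\mathbb Z/10.\qquad∎$$

## 7. Proof of Theorem D

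We follow the Toledo invariant of $\varphi_{i\theta}$ from $q=1$ to $q=-1$. The wall-crossing step adapts the familiar Jantzen filtration argument for signatures. Related signature classes were studied by Gambaudo and Ghys [GG] for the Burau representation, and by Deroin and Marché [DM] for quantum representations.

Let $g=3$ and $G=\mathcal H_3/\ker\varphi$. Every $\varphi_{i\theta}$ factors through $G$. So does the symplectic representation, because $\mathrm{Sp}_6$ acts faithfully on $V$.

**Proposition 7.1.** The pullback of $c_1$ to $H^2(G;\mathbb Q)$ is zero.

*Proof.* Every class in $H_2(G;\mathbb Z)$ is represented by a surface. So it suffices to show that $\langle c_1,[S]\rangle=0$ for each closed oriented surface $S$ with a homomorphism $\pi_1S\to G$.

Let $\mathcal E\to S$ be a complex vector bundle with a nondegenerate Hermitian form. Split it into a positive and a negative subbundle, and put
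$$T(\mathcal E)=\deg\mathcal E^+-\deg\mathcal E^-.$$
This integer is independent of the splitting, and is invariant under deformation through nondegenerate forms. It is additive, and it changes sign with the form. It is zero if $\mathcal E$ is flat and the form is definite, since flat bundles have degree zero.

For $0\le\theta\le\pi/2$, let $\mathcal W_\theta$ be the flat bundle given by $\varphi_{i\theta}$. By (3) it carries the form $J_{2\sin\theta}$. Write $T(\theta)=T(\mathcal W_\theta)$ when this form is nondegenerate.

**Step 1: the walls.** The meander determinant formula [DGG] for eight points reads
$$\det(\delta J_\delta)=\delta^8(\delta^2-1)^{13}(\delta^3-2\delta)^6(\delta^4-3\delta^2+1).$$
Since $N=14$, this gives
$$\det J_\delta=(\delta^2-1)^{13}(\delta^2-2)^6(\delta^4-3\delta^2+1).$$
There are no zeros in $[2,\infty)$, and $J_\delta$ is positive definite for large $\delta$. So $J_2$ is positive definite, and $T(\pi/2)=0$.

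There are four zeros in $[0,2]$. At each, let $R$ be the radical of the form and put $Q=W/R$.

| $\delta$ | order of the zero | $\dim R$ | further property |
|---|---|---|---|
| $(\sqrt5+1)/2$ | 1 | 1 | $R$ is a line |
| $\sqrt2$ | 6 | 6 | $Q$ is positive definite |
| $1$ | 13 | 13 | $Q$ is a line |
| $(\sqrt5-1)/2$ | 1 | 1 | $R$ is a line |

The first and last rows hold because a simple zero has corank one. At $\delta=1$ every entry of $J_\delta$ is $1$, so the rank is one. At $\delta=\sqrt2=2\cos(\pi/4)$ we use Jones's positivity theorem and the path model [GHJ, Chapter 2]. They say that the form is positive semidefinite, with rank equal to the number of closed walks of length 8 from an end vertex of the graph $A_3$. This number is $8$.

**Step 2: crossing a wall.** Let $\theta_0$ be one of these four parameters. Both $R$ and $Q$ are $G$-modules, and so define flat bundles $\mathcal R$ and $\mathcal Q$. Let $J_Q$ be the induced form on $Q$. Let $J_R$ be the restriction to $R$ of $\frac{d}{d\theta}J_{2\sin\theta}$ at $\theta_0$. Differentiating (3) shows that $J_R$ is $G$-invariant.

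Identify the nearby bundles $\mathcal W_{\theta_0+\epsilon}$ smoothly with $\mathcal Q\oplus\mathcal R$. The form becomes
$$\begin{pmatrix}J_Q+O(\epsilon)&O(\epsilon)\\ O(\epsilon)&\epsilon J_R+O(\epsilon^2)\end{pmatrix}.$$
Its determinant is $\epsilon^{\dim R}\det J_Q\det J_R$ plus higher order terms. By the table, and because $d\delta/d\theta\ne0$ at $\theta_0$, the determinant vanishes to order exactly $\dim R$. So $J_R$ is nondegenerate.

Now rescale $\mathcal R$ by $|\epsilon|^{-1/2}$. As $\epsilon\to0^\pm$, the forms converge uniformly on $S$ to $J_Q\oplus(\pm J_R)$. Hence, for small $\epsilon>0$,
$$T(\theta_0\pm\epsilon)=T(\mathcal Q)\pm T(\mathcal R).$$
At each wall one of $J_Q$ and $J_R$ is definite, so one of the two terms vanishes. Thus $|T|$ is unchanged across every wall, and $T(0)=0$.

**Step 3: the value at $\theta=0$.** Reduce the structure group of the flat symplectic bundle to $U(3)$. Its complexification is $F\oplus F^*$, where the Hermitian form $i\langle v,\bar w\rangle$ is positive on $F$ and negative on $F^*$. Here $m:=\deg F=\pm\langle c_1,[S]\rangle$.

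By Schur's lemma, $J_0$ is a nonzero real multiple of the induced form on $V_{\mathbb C}\subset\Lambda^3H_{\mathbb C}$. The positive subbundle for the induced form is
$$\Lambda^3F\ \oplus\ \ker\big(F\otimes\Lambda^2F^*\twoheadrightarrow F^*\big).$$
Its degree is $m+(3m-6m)+m=-m$. The negative subbundle is its dual, and has degree $m$. So $0=T(0)=\pm2m$, and $m=0$. ∎

*Proof of Theorem D.* By Proposition 7.1 and (a), the cocycle $\operatorname{sig}$ on $G$ is the coboundary of a function $G\to\mathbb Q$. By the uniqueness in (a), the pullback of this function to $\mathcal H_3$ is $\mu$. So $\mu$ factors through $G$, and it vanishes on $\ker\varphi$. Since $\ker\varphi\subset\mathcal F_2$, equation (7) shows that the homomorphism $\lambda_f$ vanishes there too. ∎

**Remark.** In genus 2, one of the two definite subbundles at $\theta=0$ is $\Lambda^2F\oplus\Lambda^2F^*$. It always has degree zero, so the equation $T(0)=0$ says nothing about $c_1$.

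## 8. The genus 2 expansion at $q=1$

Let $\rho:\mathcal H_2\to \mathrm{GL}_5(\mathbb Z[t^{\pm1}])$ be as in [K1]. Let $\mathfrak g'_k\subset M_5(\mathbb Q)$ be the rational graded quotients of $\mathcal T_2$ for the expansion $t=e^h$ studied in [K2].

At $t=1$, the representation $\rho$ factors through $\mathfrak S_6$, and it is absolutely irreducible on $\mathfrak S_5$. By [K2] (see [K3]),
$$M_5(\mathbb Q)=S^{(6)}\oplus S^{(4,2)}\oplus S^{(2,2,2)}\oplus S^{(3,1,1,1)},$$
with summands of dimensions $1,9,5,10$. For the invariant Euclidean form, the skew operators form $\mathfrak{so}_5=S^{(3,1,1,1)}$. The traceless symmetric operators form $\mathrm{Sym}_0=S^{(4,2)}\oplus S^{(2,2,2)}$.

**Theorem E.** We have $\mathfrak g_1'=S^{(4,2)}$. For even $k$ we have $\mathfrak g_k'=\mathfrak{so}_5$, and for odd $k\ge3$ we have $\mathfrak g'_k=\mathrm{Sym}_0$.

Kasahara [K2] determined the subalgebra generated in degree one. The new point is that there is nothing else. We prove both bounds.

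*Proof.* Identity (4) gives $\operatorname{tr}\rho_t(\gamma^{-1})=\operatorname{tr}\rho_{1/t}(\gamma)$ as Laurent polynomials, for $\gamma\in p(B_5)$. So the proof of Lemma 4.1 applies at $t=1$. It gives $\mathfrak g'_k\subset\mathfrak{so}_5$ for even $k$, and $\mathfrak g_k'\subset\mathrm{Sym}_0$ for odd $k$.

By the matrix of the separating twist in [K1, §2.3], its first-order term is $6-30P$, where $P$ has rank one and trace one. It is symmetric by the previous paragraph, so $P$ is the orthogonal projection onto a line.

The stabilizer of the curve maps onto the maximal subgroup $\mathfrak S_3\wr\mathfrak S_2$ of $\mathfrak S_6$, which therefore fixes $P$. By irreducibility, $\mathfrak S_6$ does not fix $P$. So $P$ has ten conjugates $P_1,\dots,P_{10}$. They are permuted 2-transitively, with permutation module $S^{(6)}\oplus S^{(4,2)}$. The traceless operators $6-30P_l$ span $\mathfrak g_1'$, so $\mathfrak g'_1=S^{(4,2)}$.

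Ten lines in $\mathbb R^5$ cannot be pairwise orthogonal. By 2-transitivity, no two of our lines are orthogonal. Thus $[P_1,P_2]\ne0$, and irreducibility gives $[\mathfrak g_1',\mathfrak g_1']=\mathfrak{so}_5$.

Suppose that $Y\in\mathrm{Sym}_0$ is trace-orthogonal to $[\mathfrak g_1',\mathfrak{so}_5]$. Each $[Y,P_l]$ is then skew and orthogonal to $\mathfrak{so}_5$, so it is zero. The ten lines are therefore eigenlines of $Y$. They span, and no two are orthogonal, so $Y$ is scalar and hence zero. Thus $[\mathfrak g_1',\mathfrak{so}_5]=\mathrm{Sym}_0$, which contains $\mathfrak g_1'$. Induction on $k$ using (1) completes the proof. ∎
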